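# Ham Sandwich Cuts with Dimensions to Spare: Polynomial-Time Approximation Algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ham sandwich theorem guarantees a hyperplane bisecting $k$ given point sets in $\mathbb R^d$ whenever $d\ge k$. For $d=k$, finding one is PPA-complete, even if a small constant error is allowed [12, 15]. Extra dimensions are known to make the problem tractable for necklaces, that is, for points on the moment curve [2], but those algorithms depend on the linear order of the beads. In this paper, we show that extra dimensions help for arbitrary point sets. We give a deterministic polynomial-time algorithm that leaves at most a $\frac12+\epsilon$ fraction of every set on each side of a hyperplane whenever $d\ge 30k\ln(4k)/\epsilon^2$. If the error is averaged over the sets, then $d\ge 8(k/\epsilon)\ln(5/\epsilon)$ suffices. The same dimension suffices for a lottery over hyperplanes that gives every set expected error below $\epsilon$. For constant $\epsilon$, the first bound is optimal up to a factor $O(\log k)$ and the other two up to a constant factor. Our algorithms normalize all the sets jointly and then build the hyperplane by a walk guided by the heat equation.

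## 1 Introduction

The *ham sandwich problem* asks for one hyperplane that cuts each of $k$ finite sets in $\mathbb R^d$ in half. A solution exists whenever $d\ge k$ [23]. The proof uses the Borsuk–Ulam theorem and gives no efficient way to find the cut. The problem appears in many forms:

1. The sets may be the colors of a necklace laid along the moment curve. A hyperplane then cuts the necklace in at most $d$ places and divides it between two thieves.
2. The sets may be groups of people described by $d$ features. A hyperplane is then a linear rule that selects half of each group.
3. The coordinates may be the low-degree monomials in a few variables. A hyperplane is then a polynomial bisecting all the sets, which is the basic step in polynomial partitioning.

When $d=k$, the problem is PPA-complete [15], and it remains so for some constant error [12]. An efficient algorithm therefore needs some slack, and the natural resource is the dimension. We study the following problem.

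> **Approximate Ham Sandwich Problem:** Given nonempty finite multisets $S_1,\ldots,S_k\subset\mathbb Q^d$ and $\epsilon\in(0,\frac12]$, output a hyperplane each of whose open sides contains at most a $\frac12+\epsilon$ fraction of each $S_i$. We call such a hyperplane an *$\epsilon$-cut*.

Alon and Graur [2] showed that approximate necklace splitting becomes tractable with $O(k\log(1/\epsilon))$ cuts. Their algorithm repairs a partial solution by cutting the necklace again. This has no counterpart for general point sets, where moving the hyperplane to fix one set may change the side of any other point. To our knowledge, no polynomial-time algorithm for general point sets was known for any constant $\epsilon<\frac12$ and any dimension polynomial in $k$.

We show that nearly linear dimension is enough. The formal statements are in Section 6.

**Informal Theorem 1.** *If $d=\Omega(k\log k/\epsilon^2)$ or $d=\Omega(k^2\log(1/\epsilon)/\epsilon)$, then an $\epsilon$-cut can be found in deterministic polynomial time.*

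Define the *error* of a set to be the amount by which its fraction on the heavier open side exceeds $\frac12$. If we average errors, the dimension can be linear in $k$ and nearly linear in $1/\epsilon$ at the same time.

**Informal Theorem 2.** *If $d=\Omega(k\log(1/\epsilon)/\epsilon)$, then in deterministic polynomial time we can find a hyperplane whose average error, under any given weighting of the sets, is below $\epsilon$. We can also find a lottery over at most $k+1$ hyperplanes under which every set has expected error below $\epsilon$.*

The dependence on $k$ cannot be improved by much. Let each $S_i$ be a single point, with the points in general position. A hyperplane contains at most $d$ of them, and every other set has error $\frac12$. So an $\epsilon$-cut with $\epsilon<\frac12$ requires $d\ge k$, and average error $\epsilon$ requires $d\ge(1-2\epsilon)k$.

We do not obtain exact cuts. We also leave open whether $d=O(k)$ suffices to give *every* set a small constant error with a *single* hyperplane. For the special case of necklaces, the bounds of [2] are better than ours.

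**Beyond One Hyperplane:** Appendix A extends Informal Theorem 1 to bisection by a polynomial and to partitions into orthants by several hyperplanes.

### 1.1 Approach and Techniques

Lift each point $p$ to $(p,1)$, so that a hyperplane becomes a vector $w$ and the side of a point is the sign of an inner product. These signs do not change if we rescale individual points. We may also apply a linear map to all the points and pull $w$ back at the end.

We use this freedom to turn the points into unit vectors such that no direction carries more than an $O(1/d)$ share of their total second moment. Each set has a $1/k$ share of the total weight, so each set is then spread over $\Omega(d/k)$ directions. This is a form of radial isotropic position, applied once to the union of the sets.

In this position, the signs given to one set by a Gaussian vector obey the same Chernoff bound as $\Omega(d/k)$ independent coins. This is a consequence of the Brascamp–Lieb inequality. Our first algorithm turns the heat-flow proof of that inequality into a deterministic walk.

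Independent coins have error of order $\sqrt{k/d}$, so a better rate needs another idea. We smooth each side of each set by a Gaussian whose variance shrinks over time, and we move $w$ only in directions orthogonal to the gradients of these $2k$ smoothed quantities. This removes the fluctuations but creates a drift, because $2k$ directions are missing from the walk. The joint normalization bounds that drift: each missing direction carries little weight *summed over all the sets*. The average error drops to $O((k/d)\log(d/k))$.

Finally, the second walk works for any weighting of the sets. Using it as the oracle in a run of the ellipsoid algorithm, we collect a short list of hyperplanes that supports the lottery. The details are in Sections 3, 4 and 5.

### 1.2 Related Work

#### 1.2.1 Ham Sandwich Cuts

Papadimitriou [22] placed the problem in PPA, and Filos-Ratsikas and Goldberg [15] proved completeness. Deligkas, Fearnley, Hollender and Melissourgos [12] extended hardness to constant error. Efficient algorithms are known in fixed dimension [20], with running time exponential in the number of sets.

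The closest algorithm for general point sets is due to Agarwal, Matoušek and Sharir [1]. They pass a hyperplane through one random point of each set. With constant probability, at least half of the sets have at most $7/8$ of their points on each side. They handle the remaining sets by multiplying several polynomials, so the result is no longer one hyperplane.

#### 1.2.2 Radial Isotropic Position

The normalization is due to Forster [16] and Barthe [5]. Algorithms for it, including the treatment of overloaded subspaces, appear in [13, 18]. We need only a one-sided version with constant slack, for which we include a short proof. It reweights one vector at a time according to its leverage score, as in [11].

#### 1.2.3 Walks, Heat Flow, and the Ellipsoid Algorithm

Lemma 4.1 is the calculation behind the heat-flow proofs [7, 9] of Ball's geometric Brascamp–Lieb inequality [3]. Exponential potentials were used for online necklace splitting in [2]. Moving orthogonally to a set of constraints is the method of Beck and Fiala [6] and of later discrepancy walks [4, 21]. Klartag [19] used a Gaussian process constrained to a nonlinear set.

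Section 4.3 builds a convex combination from the oracle answers seen during an ellipsoid run. This technique is from Carr and Vempala [10] and Cai, Daskalakis and Weinberg [8].

## 2 Preliminaries and notation

### 2.1 Cuts

Let $n=\sum_i|S_i|$, counting multiplicities. For a hyperplane $H$ with open sides $H^+$ and $H^-$, define
$$\mathrm{err}_i(H)=\max\left\{0,\ \frac{|S_i\cap H^+|}{|S_i|}-\frac12,\ \frac{|S_i\cap H^-|}{|S_i|}-\frac12\right\}.$$
As usual, points on $H$ count toward neither side. All inputs are rational, and running times are in the bit model.

For an input point $p$, let $\hat p\in\mathbb Z^{d+1}$ be a positive multiple of $(p,1)$. Norms are Euclidean, and $\preceq$ is the positive semidefinite order. The index $s$ always ranges over $\{+1,-1\}$.

### 2.2 Smoothed Sides

Throughout, $\eta=1/\lceil4/\epsilon\rceil$. Thus $2\eta\le\epsilon/2$ and $1/\eta\le4.5/\epsilon$. Let $\Phi$ be the standard normal distribution function, and define
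$$\varphi(x,v)=\Phi\!\left(\frac{x+\eta}{\sqrt v}\right),\qquad x\in\mathbb R,\quad \eta^4\le v\le1.$$

**Fact 2.1.** *The function $\varphi$ has the following properties.*

1. $\partial_v\varphi=\frac12\partial_x^2\varphi$ *and* $|\partial_x^2\varphi|\le\frac1{4v}$.
2. $\varphi(0,1)\le\frac{1+\eta}2$.
3. $\varphi(x,\eta^4)\ge1-\eta$ *for all* $x\ge0$.

Part 1 follows by differentiation, using $\max_z|z\Phi'(z)|<\frac14$. Part 2 follows from $\Phi'\le\frac12$. Part 3 follows from Chebyshev's inequality, which gives $\Phi(1/\eta)\ge1-\eta^2$.

### 2.3 Standard Tools

We use three published results.

- **Matroid polytope [14].** Consider a finite family of vectors and nonnegative weights $x$ on them. If $\sum_{j\in J}x_j\le\operatorname{rank}(J)$ for every subfamily $J$, then $x$ is a convex combination of indicator vectors of linearly independent subfamilies.
- **Submodular minimization [17].** A minimizer of a rational submodular function, given by an evaluation oracle and a bound on the length of its values, can be found in polynomial time.
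- **Ellipsoid algorithm [17].** Suppose a polyhedron is defined by inequalities of known bounded encoding length and is given by a strong separation oracle. Then a deterministic algorithm decides whether it is empty in oracle-polynomial time.

## 3 Normalizing the Sets

In this section we replace the input by unit vectors that are spread over many directions. Proofs are in Appendix B.

Fix positive integers $t_1,\ldots,t_k$, called *budgets*, with $3\sum_it_i\le d$. Give each $p\in S_i$ the weight $c_p=t_i/|S_i|$. Informally, $t_i$ is the number of dimensions set aside for $S_i$.

**Lemma 3.1.** *In polynomial time we can compute a nonzero rational $N\times(d+1)$ matrix $A$, with $N\le n+d+1$, such that*
$$\sum_{p:\,A\hat p\ne0}c_p\,\frac{(A\hat p)(A\hat p)^\top}{\|A\hat p\|^2}\preceq I.$$

Points with $A\hat p=0$ will lie on our hyperplane, so they cause no error. Let $U_i$ be the multiset of unit vectors $A\hat p/\|A\hat p\|$ coming from the other points of $S_i$. Each $u\in U_i$ keeps its weight $c_u=t_i/|S_i|$. Writing $C_i=\sum_{u\in U_i}c_uuu^\top$, we have
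$$\sum_{i=1}^kC_i\preceq I\qquad\text{and}\qquad\sum_{u\in U_i}c_u\le t_i.\tag{1}$$
The walks use nothing else about the geometry of the input.

For $w\in\mathbb R^N$, let
$$q_{i,s}(w)=\frac{|\{u\in U_i:s\langle u,w\rangle\ge0\}|}{|S_i|}.$$
Ties count on both sides here, so $w=0$ is not a free solution.

**Lemma 3.2.** *Given a rational $w$, we can compute in polynomial time a hyperplane $H$ such that, for all $i$,*
$$\mathrm{err}_i(H)\le\max\{0,\ q_{i,+1}(w)-\tfrac12,\ q_{i,-1}(w)-\tfrac12\}.$$

## 4 Approximately Bisecting using Walks

We now look for a vector $w$ with every $q_{i,s}(w)$ at most slightly above $\frac12$. Both walks start at $w_0=0$ and take steps of length at most about $\delta$. The small number $\delta$, and a bound $K$ on the Taylor errors, are fixed in Section 5. Set
$$h=\delta^2/N,\qquad T=(1-\eta^4)/h,\qquad v_\tau=1-\tau h\quad(0\le\tau\le T).$$
At time $\tau$, each point counts toward side $s$ with weight $\varphi(s\langle u,w_\tau\rangle,v_\tau)$. By Fact 2.1, this weight starts near $\frac12$, and it ends near $1$ for each point that finishes on side $s$. The symbols $\nabla$ and $\Delta$ denote the gradient and Laplacian in $w$. Proofs are in Appendix C.

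### 4.1 Controlling Every Set

Let $f=1+\eta\varphi$, and define
$$\Psi_{i,s}(w,v)=\prod_{u\in U_i}f(s\langle u,w\rangle,v)^{c_u},\qquad G=\sum_{i,s}\Psi_{i,s}.$$

**Lemma 4.1.** $\frac12\Delta\Psi_{i,s}\le\partial_v\Psi_{i,s}$.

So, up to Taylor errors, a random coordinate step together with a decrease of $v$ by $h$ does not increase $G$ on average. The first walk takes a nearly best coordinate step.

> **Figure 1: The first walk.** For $\tau=0,\ldots,T-1$:
>
> 1. Choose $y\in\{\pm\delta e_1,\ldots,\pm\delta e_N\}$ for which $G(w_\tau+y,v_{\tau+1})$ is at most $1+\delta^3$ times its minimum over these $2N$ choices.
> 2. Set $w_{\tau+1}=w_\tau+y$.

**Proposition 4.2.** *If every budget equals $t$, the first walk satisfies, for all $i$ and $s$,*
$$q_{i,s}(w_T)\le\frac12+2\eta+\frac{\ln(4k)}{\eta t}.$$

### 4.2 Removing the Fluctuations

The second walk tracks the smoothed sides themselves:
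$$P_{i,s}(w,v)=\sum_{u\in U_i}c_u\,\varphi(s\langle u,w\rangle,v).$$
Its steps are orthogonal to all $2k$ gradients, up to rounding. A vector $Z_\tau\in\mathbb R^{2k}$, with $Z_0=0$, records how far the second-order terms have strayed from their averages.

> **Figure 2: The second walk.** For $\tau=0,\ldots,T-1$, with all derivatives evaluated at $(w_\tau,v_\tau)$:
>
> 1. Compute rational vectors $g_{i,s}$ with $\|g_{i,s}-\nabla P_{i,s}\|\le\delta^2$. Let $\Pi_\tau$ be the orthogonal projection onto their span, and let $Q_\tau=I-\Pi_\tau$.
> 2. For $l=1,\ldots,N$, let $y_l=\delta Q_\tau e_l$, and define $\xi(l)\in\mathbb R^{2k}$ by
> $$\xi(l)_{i,s}=\tfrac12\,y_l^\top(\nabla^2P_{i,s})\,y_l-\tfrac h2\operatorname{tr}\big((\nabla^2P_{i,s})\,Q_\tau\big).$$
> 3. Choose $l$ with $\langle Z_\tau,\xi(l)\rangle\le\delta^4$, and set $Z_{\tau+1}=Z_\tau+\xi(l)$.
> 4. Let $w_{\tau+1}$ be a nearest point to $w_\tau+y_l$ in the grid $(\delta^3/N)\mathbb Z^N$.

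The next lemma shows that Step 3 is always possible and isolates the drift.

**Lemma 4.3.** *At each step, $\sum_l\xi(l)=0$. For the chosen $l$,*
$$P_{i,s}(w_{\tau+1},v_{\tau+1})-P_{i,s}(w_\tau,v_\tau)\le\xi(l)_{i,s}+\frac h{8v_\tau}\operatorname{tr}(C_i\Pi_\tau)+3K\delta^3.$$

By (1), the traces $\operatorname{tr}(C_i\Pi_\tau)$ add up to at most $\operatorname{rank}\Pi_\tau\le2k$. The total drift therefore does not grow with the budgets.

**Proposition 4.4.** *For the second walk there are numbers $D_1,\ldots,D_k\ge0$ with $\sum_iD_i\le k\ln(1/\eta)$ such that, for all $i$ and $s$,*
$$q_{i,s}(w_T)\le\frac12+2\eta+\frac{D_i}{t_i}.$$

Choosing budgets in proportion to given weights yields the following.

**Corollary 4.5.** *Suppose $d\ge8(k/\epsilon)\ln(5/\epsilon)$. For every rational probability vector $\pi\in\mathbb R^k$, the second walk with suitable budgets gives a hyperplane $H$ with $\sum_i\pi_i\,\mathrm{err}_i(H)<\epsilon$.*

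### 4.3 From Weighted Averages to a Lottery

Consider the polyhedron of weightings under which no hyperplane is good:
$$\mathcal K=\Big\{\pi\ge0:\ \sum_i\pi_i=1,\ \ \sum_i\pi_i\,\mathrm{err}_i(H)\ge\epsilon\ \text{ for all hyperplanes }H\Big\}.$$
Corollary 4.5 does not find the best hyperplane for a given $\pi$. It does always find a violated constraint, which is all that the ellipsoid algorithm needs.

**Corollary 4.6.** *Suppose $d\ge8(k/\epsilon)\ln(5/\epsilon)$. With polynomially many calls to Corollary 4.5 and polynomial additional time, we can find a distribution $\mu$ on at most $k+1$ hyperplanes with $\mathbb E_{H\sim\mu}\,\mathrm{err}_i(H)<\epsilon$ for all $i$.*

## 5 Runtime

It remains to fix the step size and to check that the walks can be carried out in finite precision. Proofs are in Appendix D.

**Choosing the step size.** The following bound does not depend on the coordinates of the input points.

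**Lemma 5.1.** *There is a positive integer $K=\mathrm{poly}(d,1/\eta)$ with the following properties. Let $\delta\le1/K$, $\|y\|\le\delta$, $0\le h\le\delta^2$ and $\eta^4\le v-h\le v\le1$. For a function $g$, write*
$$R_g=g(w+y,v-h)-g-\langle\nabla g,y\rangle-\tfrac12y^\top(\nabla^2g)\,y+h\,\partial_vg,$$
*where all terms after the first are evaluated at $(w,v)$. Then:*

1. *$|R_g|\le K\delta^3$ for $g=P_{i,s}$.*
2. *$|R_g|\le K\delta^3\,g(w,v)$ for $g=\Psi_{i,s}$.*
3. *$\|\nabla P_{i,s}\|\le K$ and $\|\nabla^2P_{i,s}\|_{\mathrm{op}}\le K$ everywhere.*

We take
$$\delta=\frac{\eta^2}{10KkN}.\tag{2}$$
Since $1/\eta$ is an integer, so is $T$. Moreover, $T\le N/\delta^2$.

**Analyzing the walks.** With this choice, both the number of steps and the precision are polynomial.

**Lemma 5.2.** *Both walks can be implemented in deterministic time polynomial in the input length and $1/\eta$.*

Each of our dimension bounds implies $1/\eta\le d$, so the running time is polynomial in the input length alone.

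## 6 Formal Theorem Statements

In all statements, $S_1,\ldots,S_k\subset\mathbb Q^d$ are nonempty finite multisets and $\epsilon\in(0,\frac12]$ is rational. No general position assumption is made.

**Theorem 6.1.** *There is a deterministic polynomial-time algorithm that finds a hyperplane $H$ with $\mathrm{err}_i(H)\le\epsilon$ for all $i$, whenever*
$$d\ \ge\ \min\left\{\frac{30\,k\ln(4k)}{\epsilon^2},\ \frac{8\,k^2\ln(5/\epsilon)}{\epsilon}\right\}.$$

*Proof.* Give every set the budget $t=\lfloor d/(3k)\rfloor$. Run both walks, apply Lemma 3.2 to each, and keep the hyperplane with the smaller maximum error. The running time is polynomial by Lemmas 3.1, 3.2 and 5.2.

If the first bound holds, then $t\ge9\ln(4k)/\epsilon^2$. By Proposition 4.2, every error is at most $2\eta+\epsilon^2/(9\eta)\le\epsilon$.

If the second bound holds, let $X=(k/\epsilon)\ln(5/\epsilon)$, which exceeds $4$. Then $t\ge\frac83X-1>2X$. By Proposition 4.4, every error is at most $2\eta+k\ln(1/\eta)/t\le\epsilon$. $\square$

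**Theorem 6.2.** *Suppose $d\ge8(k/\epsilon)\ln(5/\epsilon)$. Each of the following can be computed in deterministic polynomial time:*

1. *given a rational probability vector $\pi$, a hyperplane $H$ with $\sum_i\pi_i\,\mathrm{err}_i(H)<\epsilon$;*
2. *a distribution $\mu$ on at most $k+1$ hyperplanes with $\mathbb E_{H\sim\mu}\,\mathrm{err}_i(H)<\epsilon$ for every $i$.*

*Proof.* Combine Corollaries 4.5 and 4.6 with the running times in Lemmas 3.1, 3.2 and 5.2. $\square$

Taking $\pi_i=|S_i|/n$ in part 1 bounds the total excess. The numbers of points by which the heavier sides exceed half of their sets add up to $O\big(n\,(k/d)\log(d/k)\big)$, once $d/k$ exceeds an absolute constant.

## A Extensions of Theorem 6.1

**Theorem A.1.** *Let $S_1,\ldots,S_k\subset\mathbb Q^a$, and suppose $d=\binom{a+r}{r}-1$ satisfies the bound of Theorem 6.1. In deterministic time polynomial in the input length and $d$, we can find a nonconstant polynomial of degree at most $r$ that is positive on at most a $\frac12+\epsilon$ fraction of each set and negative on at most the same fraction.*

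*Proof.* Map each point to the vector of its $d$ nonconstant monomials of degree at most $r$, and apply Theorem 6.1. $\square$

**Theorem A.2.** *Suppose $d\ge240\cdot2^mk\,m^2\ln(2^{m+1}k)/\epsilon^2$. In deterministic polynomial time we can find $m$ hyperplanes such that each open cell they form contains at most a $(1+\epsilon)2^{-m}$ fraction of each $S_i$.*

*Proof.* Choose the hyperplanes one at a time. At each stage, apply Theorem 6.1 with error $\epsilon/(4m)$ to the nonempty intersections of the sets with the current open cells. There are at most $2^{m-1}k$ such intersections. If there are none, any hyperplane will do. Each final cell contains at most a fraction
$$\Big(\frac12+\frac\epsilon{4m}\Big)^m\le2^{-m}e^{\epsilon/2}\le(1+\epsilon)2^{-m}$$
of each set. $\square$

## B Omitted Proofs from Section 3

*Proof of Lemma 3.1.* For a subfamily $J$ of the input points, let $c(J)=\sum_{p\in J}c_p$, and let $r(J)$ be the rank of $\{\hat p:p\in J\}$.

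**Removing an overloaded subspace.** Compute a set $J_0$ minimizing the submodular function $r(J)-3c(J)$. Comparison with the empty set gives $r(J_0)\le3c(J_0)\le d$. Hence the orthogonal complement of $\{\hat p:p\in J_0\}$ in $\mathbb R^{d+1}$ is nonzero. Let the columns of an integer matrix $B$ be a basis of this complement, and set $b_p=B^\top\hat p$. Then $b_p=0$ for $p\in J_0$.

For every $J$ disjoint from $J_0$, the minimality of $J_0$ gives
$$\operatorname{rank}\{b_p:p\in J\}=r(J_0\cup J)-r(J_0)\ge3c(J).$$
In particular, $b_p\ne0$ for $p\notin J_0$. By the matroid polytope theorem, $(3c_p)_{p\notin J_0}$ is a convex combination of indicator vectors of sets $J$ for which $\{b_p:p\in J\}$ is linearly independent. From now on, $p$ ranges over the points outside $J_0$.

**Reweighting.** Start with $z_p=1$ for all $p$, and maintain
$$M=I+\sum_pz_pb_pb_p^\top.$$
While some $p$ satisfies $z_p\,b_p^\top M^{-1}b_p<c_p$, multiply that $z_p$ by $4$.

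Let $M_0$ be the initial matrix, and let $\Gamma=\sum_pc_p\log_4z_p$. An update of $z_p$ increases $\Gamma$ by $c_p$. It multiplies $\det M$ by $1+3z_p\,b_p^\top M^{-1}b_p<e^{3c_p}$, where $z_p$ and $M$ are the values before the update. So at all times
$$\ln\det M\le\ln\det M_0+3\Gamma.$$

By the Cauchy–Binet formula, $\det M$ is the sum over all sets $J$ of $\prod_{p\in J}z_p$ times the Gram determinant of $\{b_p:p\in J\}$. For independent $J$, this Gram determinant is a positive integer. Thus $\ln\det M\ge\sum_{p\in J}\ln z_p$ for each independent $J$. Averaging with the convex combination above gives
$$\ln\det M\ge\sum_p3c_p\ln z_p=3\Gamma\ln4.$$
Therefore
$$\Gamma\le\frac{\ln\det M_0}{3(\ln4-1)},$$
which is polynomial in the input length. Each update increases $\Gamma$ by at least $1/n$. So the loop stops after polynomially many updates, and all numbers have polynomial length.

**The matrix $A$.** Let $R$ be the matrix whose columns are those of $I$ together with the vectors $\sqrt{z_p}\,b_p$. It is an integer matrix, since each $z_p$ is a power of $4$, and $RR^\top=M$. Define
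$$A=R^\top M^{-1}B^\top.$$
This matrix is nonzero, has at most $n+d+1$ rows, and sends the points of $J_0$ to zero. For every other point, the stopping condition gives
$$\|A\hat p\|^2=b_p^\top M^{-1}b_p\ge c_p/z_p.$$
Hence
$$\sum_pc_p\frac{(A\hat p)(A\hat p)^\top}{\|A\hat p\|^2}\preceq\sum_pz_p(A\hat p)(A\hat p)^\top=R^\top M^{-1}(M-I)M^{-1}R\preceq R^\top M^{-1}R.$$
The last matrix is an orthogonal projection, so it is at most $I$. $\square$

*Proof of Lemma 3.2.* Let $\nu=A^\top w$ if this vector is nonzero. Otherwise, let $\nu$ be a nonzero row of $A$. In both cases, $A\hat p=0$ implies $\langle\nu,\hat p\rangle=0$.

We claim that at most $q_{i,s}(w)|S_i|$ points of $S_i$ satisfy $s\langle\nu,\hat p\rangle>0$. In the first case, this follows from $\langle\nu,\hat p\rangle=\langle w,A\hat p\rangle$. In the second case, $\langle u,w\rangle=0$ for all $u\in U_i$, so $q_{i,s}(w)|S_i|=|U_i|$ and the claim again holds.

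Write $\nu=(a,b)$ with $a\in\mathbb R^d$. If $a\ne0$, output $H=\{x:\langle a,x\rangle+b=0\}$, and the claim gives the bound. If $a=0$, then $b\ne0$, and the claim forces $q_{i,s}(w)=1$ for $s=\operatorname{sign}b$ and all $i$. In that case any hyperplane satisfies the bound. $\square$

## C Omitted Proofs from Section 4

*Proof of Lemma 4.1.* Let $F=\ln\Psi_{i,s}$. For $u\in U_i$, put $\beta_u=\partial_xf/f$ and $\gamma_u=\partial_x^2f/f$, both evaluated at $(s\langle u,w\rangle,v)$. The vectors $u$ have unit length, and $\partial_vf=\frac12\partial_x^2f$. Therefore
$$\nabla F=s\sum_uc_u\beta_uu,\qquad\Delta F=\sum_uc_u(\gamma_u-\beta_u^2),\qquad\partial_vF=\tfrac12\sum_uc_u\gamma_u.$$
For any unit vector $y$, Cauchy–Schwarz and $C_i\preceq I$ give
$$\langle\nabla F,y\rangle^2\le\Big(\sum_uc_u\beta_u^2\Big)\,y^\top C_iy\le\sum_uc_u\beta_u^2.$$
It follows that
$$\frac{\Delta\Psi_{i,s}}{\Psi_{i,s}}=\Delta F+\|\nabla F\|^2\le\sum_uc_u\gamma_u=\frac{2\,\partial_v\Psi_{i,s}}{\Psi_{i,s}}.\qquad\square$$

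*Proof of Proposition 4.2.* The $2N$ candidate steps have mean zero, and the average of $yy^\top$ over them is $hI$. By Lemmas 5.1 and 4.1, the average of $G(w_\tau+y,v_{\tau+1})$ is at most
$$G+h\big(\tfrac12\Delta G-\partial_vG\big)+K\delta^3G\le(1+K\delta^3)\,G,$$
where $G$ and its derivatives are evaluated at $(w_\tau,v_\tau)$. So each step multiplies $G$ by at most $e^{2K\delta^3}$. By (2), the whole walk multiplies it by at most $e^{2KN\delta}\le2$.

Fact 2.1 and (1) give $\Psi_{i,s}(0,1)\le e^{t\eta(1+\eta)/2}$. Hence
$$G(w_T,\eta^4)\le4k\,e^{t\eta(1+\eta)/2}.$$

Fix $i$ and $s$, and let $q=q_{i,s}(w_T)$. The vectors of $U_i$ with $s\langle u,w_T\rangle\ge0$ have total weight $tq$. Each of them has $f\ge1+\eta(1-\eta)$, and all other vectors have $f\ge1$. Using $\ln(1+x)\ge x-x^2/2$, we get
$$\ln\Psi_{i,s}(w_T,\eta^4)\ge tq\,\eta\,(1-\tfrac32\eta).$$
Since $\Psi_{i,s}\le G$, the two bounds give
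$$q\,(1-\tfrac32\eta)\le\frac{1+\eta}2+\frac{\ln(4k)}{\eta t}.$$
The proposition follows because $q\le1$. $\square$

*Proof of Lemma 4.3.* Since $Q_\tau$ is an orthogonal projection, $\frac1N\sum_ly_ly_l^\top=hQ_\tau$. This gives $\sum_l\xi(l)=0$.

Fix $i$ and $s$, and write $P=P_{i,s}$. By Fact 2.1,
$$\nabla^2P=\sum_{u\in U_i}c_u(\partial_x^2\varphi)\,uu^\top,\qquad\partial_vP=\tfrac12\operatorname{tr}\nabla^2P.$$
Therefore
$$\tfrac12y_l^\top(\nabla^2P)\,y_l-h\,\partial_vP=\xi(l)_{i,s}-\tfrac h2\operatorname{tr}\big((\nabla^2P)\,\Pi_\tau\big),$$
and
$$\big|\operatorname{tr}\big((\nabla^2P)\,\Pi_\tau\big)\big|\le\frac1{4v_\tau}\sum_{u\in U_i}c_u\|\Pi_\tau u\|^2=\frac{\operatorname{tr}(C_i\Pi_\tau)}{4v_\tau}.$$

Three errors remain. Since $y_l$ is orthogonal to $g_{i,s}$ and has length at most $\delta$, we have $|\langle\nabla P,y_l\rangle|\le\delta^3$. The Taylor remainder is at most $K\delta^3$ by Lemma 5.1. Rounding moves $w$ by at most $\delta^3$, so it changes $P$ by at most $K\delta^3$. The three errors total at most $3K\delta^3$. $\square$

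*Proof of Proposition 4.4.* Define
$$D_i=\sum_{\tau=0}^{T-1}\frac h{8v_\tau}\operatorname{tr}(C_i\Pi_\tau).$$
By (1), $\sum_i\operatorname{tr}(C_i\Pi_\tau)\le\operatorname{tr}\Pi_\tau\le2k$. Also, $\sum_{\tau<T}h/v_\tau\le\int_{\eta^4}^1dv/v=4\ln(1/\eta)$. Hence $\sum_iD_i\le k\ln(1/\eta)$.

Next we bound $Z_T$. Lemma 5.1 gives $|\xi(l)_{i,s}|\le K\delta^2$. By the choice in Step 3,
$$\|Z_{\tau+1}\|^2\le\|Z_\tau\|^2+2\delta^4+2kK^2\delta^4.$$
Since $T\le N/\delta^2$, it follows from (2) that $\|Z_T\|\le2K\delta\sqrt{kN}\le0.2\,\eta$. Similarly, $3K\delta^3T\le3KN\delta\le0.3\,\eta$.

Now sum Lemma 4.3 over all steps. Using Fact 2.1, (1) and $t_i\ge1$, we obtain
$$P_{i,s}(w_T,\eta^4)\le t_i\,\frac{1+\eta}2+D_i+\frac\eta2\le t_i\big(\tfrac12+\eta\big)+D_i.$$
On the other hand, Fact 2.1 gives
$$P_{i,s}(w_T,\eta^4)\ge(1-\eta)\,t_i\,q_{i,s}(w_T)\ge t_i\big(q_{i,s}(w_T)-\eta\big).$$
Dividing by $t_i$ completes the proof. $\square$

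*Proof of Corollary 4.5.* Let $X=(k/\epsilon)\ln(5/\epsilon)$, so that $X>4k$. Put $m=\lfloor d/3\rfloor-k$. Then $m\ge\frac83X-2k>2X$.

Take $t_i=\max\{1,\lceil m\pi_i\rceil\}$. These budgets are admissible, since $\sum_it_i\le m+k\le d/3$. They also satisfy $\pi_i/t_i\le1/m$. By Proposition 4.4 and Lemma 3.2,
$$\sum_i\pi_i\,\mathrm{err}_i(H)\le2\eta+\frac1m\sum_iD_i\le\frac\epsilon2+\frac{k\ln(5/\epsilon)}m<\epsilon.\qquad\square$$

*Proof of Corollary 4.6.* Each $\mathrm{err}_i(H)$ is a multiple of $1/(2|S_i|)$ in $[0,\frac12]$. So $\mathcal K$ is defined by finitely many inequalities of polynomial encoding length.

Run the ellipsoid algorithm on $\mathcal K$. If a query is not a probability vector, return a simplex constraint that it violates. Otherwise, return the constraint of the hyperplane given by Corollary 4.5. Every query is rejected, so the algorithm reports that $\mathcal K$ is empty after polynomially many calls.

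Let $H_1,\ldots,H_L$ be the hyperplanes returned. Let $\mathcal K'$ be defined by the simplex constraints and the constraints of these hyperplanes alone. Every answer in the run was also a valid answer for $\mathcal K'$, so $\mathcal K'$ is empty as well. That is,
$$\max_\pi\ \min_{j\le L}\ \sum_i\pi_i\,\mathrm{err}_i(H_j)<\epsilon.$$
By the minimax theorem, some distribution $\mu$ on $H_1,\ldots,H_L$ has $\max_i\mathbb E_{H\sim\mu}\,\mathrm{err}_i(H)<\epsilon$. We find one by solving an explicit linear program. Apart from nonnegativity, this program has $k+1$ constraints, so a basic optimal solution uses at most $k+1$ hyperplanes. $\square$

## D Omitted Proofs from Section 5

*Proof of Lemma 5.1.* For $j\ge1$, we have $\partial_x^j\varphi=v^{-j/2}\Phi^{(j)}\big((x+\eta)/\sqrt v\big)$, and each $\Phi^{(j)}$ is bounded. Recall that $\partial_v\varphi=\frac12\partial_x^2\varphi$ and $v\ge\eta^4$. Hence all partial derivatives of $\varphi$ of order one, two or three are $O(\eta^{-12})$. Since $1\le f\le2$, the corresponding derivatives of $\ln f$ are $O(\eta^{-36})$.

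The vectors in $U_i$ have unit length and total weight at most $d$. So there is $\Lambda=O(d\,\eta^{-36})$, with $\Lambda\ge1$, that bounds all derivatives of $P_{i,s}$ and $\ln\Psi_{i,s}$ of order at most three along unit vectors in $(w,v)$-space. By the chain rule, the corresponding derivatives of $\Psi_{i,s}$ are at most $5\Lambda^3\Psi_{i,s}$ in absolute value.

Take $K$ to be an integer that is a sufficiently large constant multiple of $\Lambda^3$. Part 3 is then immediate.

The displacement $(y,-h)$ has length at most $2\delta$, so $\Psi_{i,s}$ changes by a factor of at most $2$ along it. Expand $g$ to second order along this displacement. The quantity $R_g$ consists of the third-order remainder and the two terms $-h\langle\nabla\partial_vg,y\rangle$ and $\frac12h^2\partial_v^2g$. Each is $O(\Lambda\delta^3)$ for $g=P_{i,s}$ and $O(\Lambda^3\delta^3g)$ for $g=\Psi_{i,s}$. This proves parts 1 and 2. $\square$

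*Proof of Lemma 5.2.* The numbers $N$, $1/\delta$ and $T$ are polynomially bounded. Every $w_\tau$ lies on a fixed grid of inverse-polynomial spacing and has norm at most $2T\delta$. So it has polynomial encoding length.

The unit vectors $u$ are rational vectors of polynomial length divided by their norms. They can therefore be approximated to polynomially many bits in polynomial time. The same holds for $G$, $\nabla P_{i,s}$ and $\nabla^2P_{i,s}$. Indeed, these are computed from the $u$, $w_\tau$ and $v_\tau\ge\eta^4$ by arithmetic, square roots, logarithms of numbers in $[1,2]$, and evaluations of $\exp$ and $\Phi$ at polynomially bounded arguments.

For the first walk, $G\ge1$. It therefore suffices to evaluate the $2N$ candidates within $\delta^3/2$ and take the smallest estimate.

For the second walk, $Q_\tau$ is computed exactly from the rational vectors $g_{i,s}$. The vector $Z_\tau$ is a sum of $\tau$ terms, which we approximate from the stored trajectory. By Lemma 4.3, some $l$ has $\langle Z_\tau,\xi(l)\rangle\le0$. Evaluating these $N$ inner products within $\delta^4/2$ and taking the smallest estimate therefore meets the requirement of Step 3. $\square$
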